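\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matRP}{\mathbb{RP}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\HF}{\widehat{HF}}

\title{Heegaard diagrams compute the complexity of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

We prove in this paper that the complexity of a closed 3-manifold is always
attained by a Heegaard diagram. The complexity $c(M)$, due to
Matveev~\cite{Mat}, is the least number of vertices of a simple spine of $M$.
It is the invariant by which the census of Martelli and Petronio~\cite{MP} and
its successors (see~\cite{Mar}) are ordered. A Heegaard diagram yields a spine
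once one of its regions is removed, so it gives an upper bound for $c(M)$.
These bounds were introduced through crystallizations by Casali and
Cristofori~\cite{Cas,CC}, and directly by Cattabriga, Mulazzani and
Vesnin~\cite{CMV}. The best of them has been conjectured to equal $c(M)$,
see~\cite{CC,CCM}.

The polyhedron of a Heegaard diagram is of a very particular kind, and Jaco,
Rubinstein and Tillmann~\cite{JRT} observe that, outside $S^3$, the number of
its vertices does not realize the complexity. We show that removing a single
region erases this restriction entirely: \emph{every} standard spine arises in
this way. Moreover the diagram can be chosen of linear size and nice in the
sense of Sarkar and Wang~\cite{SW}. As a result, Heegaard Floer homology can be
computed from a triangulation in single exponential time. The statements are
collected in this introduction and proved in the following sections.

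\subsection{Diagrams and their defect}

We work in the PL category. A \emph{manifold} is a compact connected 3-manifold
$M$, orientable or not, whose boundary is empty or connected.

\paragraph{Spines.} Our terminology is that of~\cite{MP}. A compact polyhedron
is \emph{simple} if all its links embed in the complete graph $K_4$, and a
point with link $K_4$ is a \emph{vertex}. A simple polyhedron $P\subset M$ is a
\emph{spine} if $M\setminus P$ is an open ball (for closed $M$) or an open
collar of $\partial M$. It is \emph{quasi-standard} if every link is a circle,
a circle with a diameter, or $K_4$. In this case $V(P)$ is the set of vertices
and $S(P)$ is the set of points whose link is not a circle. We call $P$
\emph{standard} if in addition the components of $P\setminus S(P)$ are open
discs (the \emph{faces}) and those of $S(P)\setminus V(P)$ are open segments
(the \emph{edges}). Standard spines of closed manifolds are dual to
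one-vertex triangulations.

\paragraph{Diagrams.} A \emph{pointed diagram} of $M$ is a quadruple
$\calH=(\Sigma,\alpha,\beta,R)$ as follows.
\begin{itemize}
\item $\Sigma$ is a closed connected surface of positive genus which splits $M$
into $W_+$ and $W_-$, with $\partial M\subset W_-$.
\item $\alpha\subset\Sigma$ is the boundary of a system of disjoint discs
cutting $W_+$ into one ball.
\item $\beta\subset\Sigma$ is transverse to $\alpha$, and it is the boundary of
a system of disjoint discs cutting $W_-$ into one ball (for closed $M$) or into
a collar of $\partial M$.
\item $R$ is a \emph{region}, that is, a component of
$\Sigma\setminus(\alpha\cup\beta)$.
\end{itemize}
The points of $\alpha\cap\beta$ are the \emph{crossings}. We write $X(\calH)$
for the union of $\Sigma$ and the two systems of discs. The \emph{defect}
$d(\calH)$ is the number of crossings outside the closure of $R$, and $h(M)$ is
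the least defect of a pointed diagram of $M$. For closed $M$ this is the
\emph{modified Heegaard complexity} of~\cite{CMV,CCM}.

\begin{teo}\label{main:teo}
Every closed 3-manifold $M$ satisfies $h(M)=c(M)$.
\end{teo}

Casali, Cristofori and Mulazzani~\cite{CCM} proved that, on closed manifolds,
$h$ coincides with the Gem--Matveev complexity $c_{GM}$, the minimum being
taken over all crystallizations. So we also get:

\begin{cor}
Every closed 3-manifold $M$ satisfies $c_{GM}(M)=c(M)$.
\end{cor}

\subsection{Nice diagrams}

Following~\cite{SW}, we call $\calH$ \emph{nice} if every region other than $R$
is a disc with two or four corners (a \emph{bigon} or a \emph{square}).

\begin{teo}\label{nice:teo}
Let $P$ be a standard spine of $M$ with $n$ vertices. Then $M$ has a nice
pointed diagram $\calH$, with at most $361n$ crossings, such that
\[ P=X(\calH)\setminus R \qquad\text{and}\qquad d(\calH)=n. \]
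The diagram can be constructed from $P$ in polynomial time.
\end{teo}

In particular $h(M)=c(M)$ also holds when $\partial M$ is connected and $M$ has
a standard spine with $c(M)$ vertices. This is the case for hyperbolic
manifolds, see~\cite{Mat,Mar}. For closed manifolds we obtain:

\begin{cor}\label{nice:cor}
The complexity of a closed orientable 3-manifold is the least defect of its
nice pointed diagrams.
\end{cor}

\begin{cor}\label{floer:cor}
Given a triangulation with $t$ tetrahedra of a closed orientable 3-manifold
$M$, the dimension of $\HF(M;\matZ_2)$ can be computed in time $2^{O(t)}$. It
can also be computed in space polynomial in $t$.
\end{cor}

Sarkar and Wang make a given diagram nice by finger moves, and the cost of
their procedure is analysed in~\cite{HKL}. Other combinatorial descriptions of
$\HF$ are given in~\cite{OSS,LOT}. We know of no earlier construction of nice
diagrams whose size is linear in the number of tetrahedra.

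The diagrams of Theorem~\ref{nice:teo} are far from having minimal genus. The
next result shows that this cannot be avoided, even for lens spaces. It also
shows that a linear bound on the size is the best possible. Here $F_k$ is the
$k$-th Fibonacci number.

\begin{prop}\label{genus:prop}
For large $k$, the lens space $L(F_{k+1},F_k)$ has complexity at most $k$, and
each of its pointed diagrams with defect at most $k$ has genus greater than
$k/6$.
\end{prop}

\paragraph{Method and scope.} Martelli and Petronio~\cite{MP} study a spine $P$
by adding an external disc $D$ to it. They then examine the surface in $P\cup D$
which separates the two resulting balls, together with a two-coloured graph on
that surface. We use their construction in the opposite regime. Their discs
have very short boundary, while ours has a boundary so long that the separating
surface contains the whole singular set, and is a Heegaard surface. The length
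costs nothing, because all the new vertices lie on $D$.

The arguments are elementary. They identify two invariants, but they do not
compute a new value of either. They also leave open the case of disconnected
boundary, and the question from~\cite{MP2} of whether the splitting into bricks
refines the JSJ decomposition.

\section{Spines and diagrams}

\subsection{From diagrams to spines}

The two facts in this subsection are known~\cite{CMV,CCM}. We include the short
proofs.

\begin{lemma}\label{easy:lem}
We have $c(M)\le h(M)$.
\end{lemma}

\begin{proof}
Given $\calH$, cut $R$ into one open disc $R_0$ along disjoint arcs whose ends
avoid the crossings. The complement of $X(\calH)$ consists of a ball in $W_+$
and of a ball or collar in $W_-$. These are joined along $R_0$ in the
complement of $X(\calH)\setminus R_0$, so the latter polyhedron is a spine. Its
vertices are the crossings outside the closure of $R$.
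\end{proof}

\begin{lemma}\label{sum:lem}
Let $\calH_1,\calH_2$ be pointed diagrams of closed manifolds $M_1,M_2$. Then
each connected sum of $M_1$ and $M_2$ has a pointed diagram of defect
$d(\calH_1)+d(\calH_2)$, which is nice if $\calH_1$ and $\calH_2$ are.
\end{lemma}

\begin{proof}
Take the connected sum of the two surfaces along discs contained in $R_1$ and
$R_2$, and let $R$ be the region so formed. The other regions do not change.
The two ways of gluing the circles give the two possible connected sums.
\end{proof}

\begin{rem}\label{small:rem}
\emph{The usual genus-one diagrams of $S^3$, $\matRP^3$ and $L(3,1)$ are nice
and have defect $0$. So does the diagram of $S^2\times S^1$ given by two
isotopic curves crossing twice, with $R$ the annular region. Two disjoint
parallel meridians on the Klein bottle give a diagram of defect $0$ for the
non-orientable $S^2$-bundle over $S^1$.}
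\end{rem}

\subsection{Balanced discs}

Let $P$ be a quasi-standard spine of $M$ with $S(P)\ne\emptyset$. Cutting $M$
open along $P$ we get a manifold $C$, which is a ball or a copy of
$\partial M\times[0,1]$. Let $F$ be the component of $\partial C$ created by
the cut, and let $\pi:F\to P$ be the natural map. The surface $F$ is connected,
and it is a sphere if $M$ is closed.

The points of $\pi^{-1}(x)$ will be called the \emph{sides} of $x$. A vertex
has four sides, any other singular point has three, and a non-singular point
has two. The set $G=\pi^{-1}(S(P))$ is the union of a trivalent graph and some
circles. The components of $F\setminus G$ will be called \emph{sheets}.

A closed disc $U\subset F$ with boundary $\gamma$ is \emph{generic} if $\gamma$
avoids the vertices of $G$ and is transverse to $G$, the map $\pi$ is injective
on $\gamma\cap G$, and $\pi(\gamma)$ has only transverse double points. A side
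is \emph{positive} if it lies in the interior of $U$, and \emph{negative} if it
lies outside $U$. We say that a generic disc is \emph{balanced} if:
\begin{itemize}
\item[(B1)] each vertex of $P$ has two positive and two negative sides;
\item[(B2)] each point of $S(P)\setminus\pi(\gamma)$ has sides of both signs;
\item[(B3)] $\gamma$ meets each component of $G$.
\end{itemize}

\begin{prop}\label{balanced:prop}
Let $U$ be a balanced disc, and assume that $M$ is closed or $P$ is standard.
Then $M$ has a pointed diagram $\calH$ with $P=X(\calH)\setminus R$ and
$d(\calH)=\#V(P)$. Moreover:
\begin{enumerate}
\item the crossings are the vertices of $P$, the points of $\pi(\gamma\cap G)$,
and the double points of $\pi(\gamma)$;
\item the regions other than $R$ are the components of
$P\setminus(S(P)\cup\pi(\gamma))$ whose two sides have opposite signs.
\end{enumerate}
\end{prop}

\begin{proof}
Push the interior of $U$ into $C$, getting a disc $D$ with boundary $\gamma$.
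It splits $C$ into a ball $C_+$, containing $U$, and a ball or collar $C_-$.
Let $X\subset M$ be the union of $P$ and the image of $D$. By genericity $X$ is
quasi-standard, and its vertices are the points listed in (1). Cutting $M$
along $X$ gives $C_+\sqcup C_-$, so every side of every point of $X$ has a
sign.

\emph{Step 1: each singular point of $X$ has sides of both signs, and each
vertex has two of each sign.} Away from $\pi(\gamma)$ this is (B1) and (B2).
The two sides of $D$ have opposite signs, which settles the other singular
points that are not vertices, and also the double points of $\pi(\gamma)$.
Now take $y\in\gamma\cap G$. Two of the four sides of $\pi(y)$ in $X$ are
separated by $D$, so their signs differ. If the other two had the same sign,
then the three sides of the edge of $P$ through $\pi(y)$ would all have that
sign just before or just after $\pi(y)$. This contradicts (B2).

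\emph{Step 2: the components of $X\setminus S(X)$ are discs.} One of them is
the interior of $D$, and the others are the components of
$P\setminus(S(P)\cup\pi(\gamma))$. By (B3), the curve $\gamma$ is cut by $G$
into arcs. If $P$ is standard, we are cutting discs along finitely many arcs
with ends on their boundaries, and we get discs.

Suppose instead that $M$ is closed, and set
$G'=\pi^{-1}(S(P)\cup\pi(\gamma))$. The graph $G\cup\gamma$ is connected by
(B3), and $G'$ is obtained from it by adding arcs with ends on $G$. So $G'$ is
a connected graph in the sphere $F$, and its complement consists of open discs.
Each of these covers a component of $P\setminus(S(P)\cup\pi(\gamma))$ with
degree at most two. An open disc has no free involution, so the degree is one.

\emph{Step 3: the diagram.} Call a component of $X\setminus S(X)$ \emph{mixed}
if its two sides have opposite signs, and \emph{positive} or \emph{negative} if
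they both have that sign. Let $\Sigma$ be the closure of the union of the mixed
components. We read its local structure from Step~1. Along an edge of $X$, two
of the three germs are mixed and the third is not. At a vertex, four of the six
germs are mixed and form a disc. The other two are one positive and one
negative, and they are attached to this disc along two transverse lines.

Therefore $\Sigma$ is a closed surface, which splits $M$ into the images $W_\pm$
of $C_\pm$. The closures of the positive components are disjoint surfaces
properly embedded in $W_+$. They are discs by Step~2, and they cut $W_+$ into
the ball $C_+$. In particular $W_+$ is a handlebody and $\Sigma=\partial W_+$
is connected. In the same way, the closures of the negative components are
disjoint discs cutting $W_-$ into $C_-$. Let $\alpha$ and $\beta$ be the
boundaries of these two systems. They cross transversely, precisely at the
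vertices of $X$. There is at least one crossing, so $\Sigma$ has positive
genus.

The regions are the mixed components, and we let $R$ be the interior of $D$.
Then $X\setminus R=P$. The crossings in the closure of $R$ are those on
$\pi(\gamma)$, and the remaining ones are the vertices of $P$.
\end{proof}

\section{Construction of balanced discs}

\subsection{Walks on a hexagon}\label{walks:sub}

The triples of signs in which both signs occur are the corners of a hexagon,
where adjacent corners differ in exactly one entry:
\[ (+,-,-),\ (+,+,-),\ (-,+,-),\ (-,+,+),\ (-,-,+),\ (+,-,+). \]
A walk on this hexagon is \emph{monotone} if it never reverses its direction.
Along a monotone walk the three entries change in turn, each of them once in
every three steps.

We use walks to give signs to the points of $G$. At each vertex of $P$, declare
any two of the sides to be positive and the other two to be negative. Let $e$
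be an edge of $P$, and number its three lifts in $G$. At each end of $e$ these
lifts reach three of the four sides of a vertex, so they determine a corner of
the hexagon. Choose a walk from one corner to the other, and mark one point on
$e$ for each step. The successive triples of the walk then give the signs of
the lifts over the successive segments of $e$. If $S(P)$ has a circular
component, we cut it at a point and choose any corner at one end. The corner at
the other end is determined by the gluing, and we proceed in the same way.

Let $G_+\subset G$ be the closure of the set of positive points. If a generic
disc $U$ satisfies $U\cap G=G_+$, then (B1) and (B2) hold. If each walk
contains three consecutive steps in the same direction, then each lift of each
edge or circle contains points of both signs. In this case (B3) holds too, and
each component of $G_+$ is an arc or a tripod.

\begin{prop}\label{exists:prop}
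Every quasi-standard spine $P$ with $S(P)\neq\emptyset$ has a balanced disc.
\end{prop}

\begin{proof}
Any two corners of the hexagon, distinct or not, are joined by a monotone walk
with between three and six steps. Define $G_+$ using such walks. Let $U$ be a
thin thickening of $G_+$ with $U\cap G=G_+$, so $U$ is a disjoint union of
discs.

Suppose that a sheet meets two components of $U$. Then it contains an arc which
joins two distinct components and has its interior outside $U$. We add to $U$ a
thin band along this arc. The result is again a disjoint union of discs, with
one component less and the same intersection with $G$. We repeat this until no
sheet meets two components.

Each edge or circle of $G$ contains a positive segment. Hence each sheet meets
$U$, and two sheets adjacent along an edge or circle meet the same component.
Since $F$ is connected, $U$ is now a single disc. A small perturbation away
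from $G$ makes it generic.
\end{proof}

\subsection{Proof of Theorem~\ref{main:teo}}

By Lemma~\ref{easy:lem} we only have to show that $h(M)\le c(M)$. Complexity is
additive under connected sum (\cite{Mat}, and~\cite{MP2} for the non-orientable
case). By Lemma~\ref{sum:lem} and Remark~\ref{small:rem} we can therefore
assume that $M$ is irreducible and different from $S^3$ and $\matRP^3$.

Among the spines of $M$ with $c(M)$ vertices, choose one, $P$, which has a
triangulation with as few simplices as possible. Then $P$ does not collapse to
a proper subcomplex, and it is not a point.

Suppose that an edge of the triangulation lies in no triangle. A small disc
transverse to this edge extends, inside the ball $M\setminus P$, to a sphere
meeting $P$ in one point. The sphere bounds a ball in $M$. Discarding the edge
and the part of $P$ in that ball leaves a spine with fewer simplices, which is
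a contradiction. So all the links in $P$ are subgraphs of $K_4$ without
isolated points or free ends, and $P$ is quasi-standard.

If $S(P)$ were empty, $P$ would be a closed surface doubly covered by the
sphere $F$, and $M$ would be $\matRP^3$. Hence
Propositions~\ref{exists:prop} and~\ref{balanced:prop} apply, and they give a
diagram of defect $c(M)$. \hfill$\square$

\section{Nice diagrams}

In this section we prove Theorem~\ref{nice:teo}. Let $P$ be a standard spine
with $n$ vertices, and hence with $2n$ edges. We repeat the construction of the
previous section, controlling the shape of each mixed region.

\subsection{Choice of the walks}

At a vertex of $P$, call $a,b$ the positive sides and $c,d$ the negative ones.
An edge leaving the vertex is named by three of these letters, and a germ of
face by two. We prescribe the first step of the walk on each edge leaving the
vertex, as in the following table. The second step shown is the one which
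continues in the same direction.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
edge & $abc$ & $abd$ & $acd$ & $bcd$\\ \hline
side changed by the first step & $a$ & $b$ & $d$ & $c$\\
side changed by the second step & $c$ & $d$ & $a$ & $b$\\ \hline
\end{tabular}
\end{center}

On each edge of $P$, the first and the last step of the walk are now
prescribed. If they turn around the hexagon in the same direction, we take a
monotone walk with between $12$ and $17$ steps. Otherwise we go forward for
$12$ or $13$ steps, stopping at a triple with a single $+$, and then backward
for between $12$ and $17$ steps. We call the turning point a \emph{reversal}.
Each walk has at most $30$ steps. These walks define $G_+$ as in
Subsection~\ref{walks:sub}.

\paragraph{Stretches.} View a face $f$ as an abstract closed disc, and number
its two sheets $1$ and $2$. The points of $\partial f$ at which one of the two
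sheets changes sign cut $\partial f$ into \emph{stretches}. A stretch is
\emph{empty}, \emph{full} or \emph{mixed} according as its pair of signs is
$(-,-)$, $(+,+)$, or neither. Mixed stretches alternate with the others.

A \emph{mark} of a mixed stretch is an interior point which is a vertex of $P$,
or at which the third side of the edge changes sign. The sign of the third side
is $+$ next to an empty stretch and $-$ next to a full one. It switches at each
mark; at a vertex this follows from (B1). So a mixed stretch lying between an
empty and a full stretch has an odd number of marks, and we call it \emph{odd}.
Any other mixed stretch has an even number of marks, and we call it
\emph{even}. An even stretch lying between two full ones is a \emph{notch}.

At a notch, one of the sheets is negative along the stretch and positive just
before and just after it. We say that the notch \emph{joins} the two components
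of $G_+$ which contain these positive parts.

\begin{lemma}\label{marks:lem}
Each mixed stretch has at most two marks. Each notch joins two distinct
components of $G_+$, and no component is involved in two notches.
\end{lemma}

\begin{proof}
Along a monotone part of a walk, each mixed stretch has exactly one mark, so it
is odd. It remains to look at the vertices and the reversals.

At a vertex the mixed germs of face are $ac$, $bd$, $ad$ and $bc$. The table
shows that each of the four stretches has two marks, namely the vertex and one
first step. For instance, the stretch of $ac$ ends at the first step along
$abc$, and at the second step along $acd$. The stretches of $ac$ and $bd$ lie
between empty ones, and those of $ad$ and $bc$ are notches. The notch of $ad$
joins the first positive segments of the side $d$ along $abd$ and $acd$. The
notch of $bc$ joins the first positive segments of the side $c$ along $abc$ and
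$bcd$. These four segments are distinct components of $G_+$, and each of them
ends within five steps of the vertex.

Near a reversal, after renumbering the lifts, the walk is
\[ (-,+,+),\ (-,+,-),\ (+,+,-),\ (+,-,-),\ (+,+,-),\ (-,+,-),\ (-,+,+). \]
The face between the lifts $2$ and $3$ has only odd stretches here. The face
between $1$ and $3$ has a stretch with two marks, lying between empty ones. The
face between $1$ and $2$ has a notch without marks. This notch joins the two
positive segments of the lift $2$ next to the reversal, which lie within four
steps of it.

Each monotone part of a walk has at least $12$ steps, so all the segments we
have listed are distinct.
\end{proof}

\subsection{Extension over the faces}

We now extend $G_+$ to a surface $U_0\subset F$. We do this in a collar
$\partial f\times[0,1]$ of each face $f$, drawing the arcs of both sheets in
the same picture. Every arc is the graph of a function on an interval of
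$\partial f$, which vanishes at the ends of the interval and is positive
inside.

\paragraph{Even stretches.} The two ends of an even stretch are changes of sign
on the same sheet. We join them by a very low arc on that sheet. It cuts off a
mixed region whose corners are the two ends and the marks. By
Lemma~\ref{marks:lem}, this region is a bigon or a square. From now on we
regard the even stretch and its two neighbours as one empty or full stretch.

\paragraph{Clusters.} After this, the stretches of $\partial f$ repeat the
pattern empty, odd, full, odd. The pattern does occur, because the walks have
long monotone parts. A \emph{cluster} is the union of a full stretch and of the
two odd ones next to it.

A cluster has four remaining changes of sign, two on each sheet. On each sheet
we join the two by an arc, passing above the low arcs already drawn. We choose
the two arcs so that they cross transversely five or six times. (The number is
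odd if their ends interlace, and even if they are nested.) On each sheet, the
part of the collar under the arc is declared positive, except for the regions
cut off at the notches of that sheet. The regions cut off at even stretches
between empty ones are also declared positive, on the relevant sheet. This
defines $U_0$, and $U_0\cap G=G_+$.

The mixed regions between the two arcs of a cluster are as follows. At each end
of the cluster there is a square. Its corners are the two ends of an odd
stretch, its single mark, and a crossing of the two arcs. Between the two
squares there is a row of four or five bigons, which are positive alternately
on sheet $1$ and on sheet $2$. Each of these bigons is adjacent to the
\emph{central region} of $f$, the part lying above all the arcs, where both
signs are negative.

The surface $U_0$ is homotopy equivalent to $G_+$ with one arc added for each
notch. The components of $G_+$ are arcs and tripods. So, by
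Lemma~\ref{marks:lem}, $U_0$ is a disjoint union of discs.

\subsection{Joining the discs}

For each cluster and each of the two sheets of its face, the positive area
under the corresponding arc is connected. We call it a \emph{cap}. Let $K$ and
$K'$ be distinct consecutive clusters on $\partial f$, and fix a sheet.
Consider the last bigon of $K$ and the first bigon of $K'$ which are positive
on that sheet. We join them by a band in that sheet, running along the boundary
of the central region. These \emph{available bands} can be chosen so that those
in a given sheet are disjoint, and so that a band in one sheet of $f$ crosses
at most one band in the other sheet, at most once.

\begin{lemma}
The union of $U_0$ and of all the available bands is connected.
\end{lemma}

\begin{proof}
Each component of $G_+$ contains a vertex of $G$ or a point at which a side has
just turned positive. In both cases a second side of the same point of $P$ is
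positive. So the component meets a full stretch, and hence a cap. Thus each
component of $U_0$ contains a cap.

The available bands connect all the caps in a given sheet. Now let two sheets
be adjacent along an edge of $G$. In a monotone part of the walk, this edge
contains a positive segment which overlaps a positive segment of each of the
other two lifts. This segment therefore meets a cap in each of the two sheets.
The conclusion follows because $F$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nice:teo}]
Consider the graph with one vertex for each component of $U_0$ and one edge for
each available band. Choose a maximal tree in it, and let $U$ be the union of
$U_0$ and the bands of this tree. Then $U$ is a balanced disc. Let $\calH$ be
the diagram given by Proposition~\ref{balanced:prop}.

All the mixed regions of $U_0$ are bigons or squares. Adding a band merges two
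bigons into one square. Where bands of the two sheets cross, each of the two
squares is cut into two squares. By Proposition~\ref{balanced:prop}(2), $\calH$
is nice.

The walks have at most $60n$ steps in all, so $\pi(\gamma\cap G)$ has at most
$60n$ points. Each step changes a sign on the boundary of two germs of face,
and each cluster uses four such changes. Hence there are at most $30n$
clusters. Each cluster contributes at most six double points, and the two bands
joining it to the next cluster contribute at most four. The number of crossings
is therefore at most
\[ n+60n+10\cdot30n=361n. \]
Every step of the construction is explicit and takes polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nice:cor}]
A closed orientable prime manifold other than $S^3$, $\matRP^3$, $L(3,1)$ and
$S^2\times S^1$ has a standard spine with $c(M)$ vertices~\cite{Mat}. So
Theorem~\ref{nice:teo} and Remark~\ref{small:rem} give, for every prime $M$, a
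nice diagram of defect $c(M)$. We conclude by additivity of $c$ and
Lemmas~\ref{easy:lem} and~\ref{sum:lem}.
\end{proof}

\section{Floer homology and genus}

\subsection{Computing $\HF$}

Let $M$ be closed and orientable, and let $\calH$ be a nice diagram of genus
$g$, with basepoint in $R$. Such a diagram is admissible~\cite{LMW}. So
$\HF(M;\matZ_2)$ is the homology of a complex generated by the $g$-tuples of
crossings having one point on each $\alpha$-curve and one on each
$\beta$-curve. By the theorem of Sarkar and Wang~\cite{SW}, the coefficient of
$\mathbf y$ in $\partial\mathbf x$ is the number, modulo $2$, of empty embedded
bigons and rectangles from $\mathbf x$ to $\mathbf y$ which avoid $R$.

\begin{proof}[Proof of Corollary~\ref{floer:cor}]
The 2-skeleton dual to the triangulation has $t$ vertices, and its complement
consists of at most $4t$ balls. The arch construction
(see~\cite[Section~1.1]{Matbook}) merges two adjacent balls at the cost of a
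bounded number of vertices. So we obtain, in polynomial time, a standard spine
with $O(t)$ vertices. Theorem~\ref{nice:teo} then gives a nice diagram with
$N=O(t)$ crossings.

A generator is a set of crossings, so there are at most $2^N$ of them. Each
coefficient of $\partial$ can be found in polynomial time. Indeed, $\mathbf x$
and $\mathbf y$ must differ in at most two points, so there are boundedly many
choices for the boundary of a bigon or rectangle. Each choice bounds at most
one domain avoiding $R$.

The dimension of $\HF$ is the number of generators minus twice the rank of
$\partial$. Gaussian elimination finds this rank in time $2^{O(t)}$. The rank
of a matrix over $\matZ_2$ can also be computed in space polylogarithmic in the
size of the matrix~\cite{Mul}. Recomputing each entry when it is needed, we get
an algorithm that runs in space polynomial in $t$.
\end{proof}

\subsection{The genus of an optimal diagram}

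\begin{lemma}\label{det:lem}
Let $M$ be closed and orientable with $H_1(M)$ finite. If $M$ has a pointed
diagram of genus $g$ and defect at most $m$, then
$\#H_1(M)\le(8+m/g)^g$.
\end{lemma}

\begin{proof}
An isotopy across a bigon region removes two crossings. Every other region is
replaced by one whose closure still contains its remaining crossings. So the
defect does not increase; if the bigon is $R$, any new region can be chosen in
its place. We may therefore assume that there are no bigons.

If $k(Q)$ is the number of corners of a region $Q$, then
\[ \sum_Q\Big(\chi(Q)-\frac{k(Q)}4\Big)=2-2g . \]
No curve of the diagram bounds a disc in $\Sigma$, so no summand is positive.
Hence $k(R)\le 8g-4$, and there are at most $m+8g$ crossings.

The order of $H_1(M)$ is the absolute value of the determinant of the
intersection matrix of $\alpha$ and $\beta$. This is at most the product, over
the $g$ curves of $\alpha$, of the number of crossings on the curve. The
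inequality between the arithmetic and geometric means gives the conclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{genus:prop}]
The partial quotients of $F_{k+1}/F_k$ have sum $k$. So the usual spine of the
lens space has at most $k$ vertices, see~\cite{Matbook,Mar}.

Let $\varphi$ be the golden ratio, so that $F_{k+1}\ge\varphi^{k-1}$. The
function $g\mapsto(8+k/g)^g$ is increasing. If a diagram of defect at most $k$
had genus $g\le k/6$, then Lemma~\ref{det:lem} would give
$\varphi^{k-1}\le14^{k/6}$. This is false for large $k$, because
$\varphi^6>17$.
\end{proof}

\end{document}
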